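\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\e}[1]{\mathbf{E}_{#1}}

\begin{document}

\title{Picard groups of higher real $K$-theories at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

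\begin{abstract}
Let $E$ be Lubin--Tate theory of height $m(p-1)$ at an odd prime $p$, and let
$G$ be a finite subgroup of the Morava stabilizer group whose Sylow
$p$-subgroup has order $p$. We show that
$\Pic(E^{hG})\cong \Z/(2|G|p^m)\oplus\pi_{-1}E^{hG}$. For $G=C_p$, this group is
cyclic if $m\le 2$ and uncountable if $m\ge 3$. If $m\ge p$, the Picard group is
uncountable for every finite subgroup of order divisible by $p$. The method is
an obstruction theory which compares additive and multiplicative differentials
of arbitrary length.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $\e\infty$-ring with an action of a finite group $G$, and suppose
that $R^{hG}\to R$ is a faithful Galois extension. By descent, the invertible
$R^{hG}$-modules that become trivial over $R$ form the group
$\pi_{-1}(\mathfrak{gl}_1R)^{hG}$ \cite[\S3.3]{MS2}. One studies this group
through the spectral sequence
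\begin{equation}\label{picss}
H^s(G,\pi_t\mathfrak{gl}_1R)\Longrightarrow\pi_{t-s}(\mathfrak{gl}_1R)^{hG}.
\end{equation}

For $t>0$, the $E_2$-term is that of the additive spectral sequence for
$\pi_*R^{hG}$. However, the differentials leaving the column $t-s=-1$ depend on a
delooping of $GL_1R$, and they need not be the additive ones. The theorem of
Mathew and Stojanoska on fibers of partial totalizations \cite{MS1} was
motivated by this problem. It shows that the two differentials $d_r$ agree for
$r\le t$. When $(p-1)!$ is invertible, Heard, Mathew and Stojanoska \cite{HMS}
extended the range to $r\le(p-1)t$ and found a formula for the next
differential.

The central examples are the higher real $K$-theories $E^{hG}$. Here $E$ is the
Lubin--Tate theory of the Honda formal group of height $h$ over $k=\F_{p^h}$, and
$G$ is a finite subgroup of its automorphism group $\mathbb S_h$. The extension
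$E^{hG}\to E$ is faithful Galois \cite[\S3.1]{HMS}. Hopkins observed that the
Picard groups of such spectra tend to be cyclic (see \cite[\S1.3]{HMS}). This was
proved for $p$ odd and $h=p-1$ in \cite{HMS}, and for $p=2$, $G=C_2$ and all $h$
in \cite{HLS}. For $p=h=2$ and $G=C_4$ the group is not cyclic, but it is finite
and generated by representation spheres \cite{BBHS}.

From now on $p$ is odd. Then $\mathbb S_h$ has elements of order $p$ exactly when
$h=m(p-1)$ for an integer $m$. Our main result treats all of these heights.

\begin{theorem}\label{main}
Let $h=m(p-1)$, and let $G\subset\mathbb S_h$ be a finite subgroup whose Sylow
$p$-subgroup has order $p$. Then $\pi_{-1}E^{hG}$ is killed by $p$, and
\[ \Pic(E^{hG})\cong \Z/(2|G|p^m)\oplus\pi_{-1}E^{hG}, \]
where the first summand is generated by $\Sigma E^{hG}$. In particular,
\[ \Pic(E^{hC_p})\cong\begin{cases}\Z/2p^{m+1}& m\le2,\\
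\Z/2p^{m+1}\oplus\prod_{\mathbb N}\Z/p& m\ge3.\end{cases} \]
\end{theorem}

Thus cyclicity, and even finite generation, is a feature of low heights. From
height $3(p-1)$ on, invertible $E^{hC_p}$-modules occur in families parametrized
by power series, and almost none of them come from representation spheres.

The comparison results above do not suffice for this, since at large heights
there are long differentials on classes with $t$ small or even zero. We show
that these classes are divisible by a product of three odd permanent cycles.
We then exponentiate any such multiple in a universal example, where the
obstruction groups vanish for reasons of connectivity
(Proposition~\ref{exp}). No bound on the length of the differential is needed.

The isomorphism in Theorem~\ref{main} depends on choices, and we do not
determine the Picard group when $p^2$ divides $|G|$. That case occurs only if
$p\mid m$, so it is covered by our second result.

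\begin{theorem}\label{second}
Let $h=m(p-1)$ with $m\ge p$. Then $\Pic(E^{hG})$ is uncountable for every finite
subgroup $G\subset\mathbb S_h$ of order divisible by $p$.
\end{theorem}

Together, the two theorems show that for a nontrivial finite $p$-group
$G\subset\mathbb S_h$, the group $\Pic(E^{hG})$ is cyclic if $h\le2(p-1)$ and
uncountable otherwise.

We need the additive spectral sequence for $C_p$ as input. For $m=1$ it was
computed by Hopkins and Miller (see \cite{Nave}). The computation for general
$m$ was announced by Hill, Hopkins and Ravenel; see \cite{Hill} and the
discussions in \cite{HSW,BelmontRay}, as well as \cite{OAI} for the action on
$E_*$ when $p=3$ and $h=6$. We claim no priority for that computation. Since we
know of no published proof, we give one in Section~\ref{sec:add}.

\section{The additive spectral sequence}\label{sec:add}

Fix a subgroup $C=\langle g\rangle\subset\mathbb S_h$ of order $p$, and put
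$W=W(k)$. A $C$-spectrum is a functor from $BC$ to spectra, and spheres are
implicitly $p$-local. We write $\tr$ and $N$ for the sum and the product of the
conjugates of an element.

For a $C$-spectrum $M$, put $\T^tM=(\tau_{\ge t}M)^{tC}$. This filtration gives
the Tate spectral sequence. A class in $\Ht^s(C,\pi_tM)$ has \emph{stem} $t-s$
and \emph{level} $t$. The \emph{length} of a differential is the amount by which
it raises the level, so $d_r$ has length $r-1$. For classes $x,x'$ on the
$E_2$-page, $dx=x'$ means that $x$ survives to the appropriate page and that $x'$
represents its differential there. We fix a generator
$b\in\Ht^{-2}(C,\Z)$, of stem $2$ and level $0$.

Let $R$ be an $\e\infty$-ring with $C$-action, and let $a\in\pi_nR$ with $n$ even.
The equivariant map $(S^n)^{\otimes C}\to\tau_{\ge pn}R$ induced by $a$ gives an
element of $\pi_n\T^{pn}R$, the Tate-valued Frobenius of $a$
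(compare \cite[\S IV.1]{NS}). This construction is a $C$-invariant ring
homomorphism. We write $\phi(a)$ for the resulting permanent cycle, which is
$N(a)b^{-n(p-1)/2}$ up to a nonzero scalar. Note that $\phi$ factors through
\[ \bar R_*=R_*/(ga-a: a\in R_*). \]

Put $\rho=\Z_{(p)}[C]$ and $\rb=\rho/\tr(1)$. An element $y$ of trace zero in a
$C$-module is the same as a map from $\rb$, and it defines a class
$[y]\in\Ht^{-1}$.

\begin{lemma}\label{sym}
Let $y\in\rb$ be the generator. For any $p$-local $C$-module $M$,
\[ \Ht^*(C,M\otimes\Sym\rb)=\Ht^*(C,M)\otimes\F_p[N(y)]\otimes\Lambda([y]). \]
\end{lemma}
\begin{proof}
The module $\Sym^w\rho$ is free if $p\nmid w$. Otherwise it is the sum of a free
module and the line spanned by the invariant monomial. The exact sequences
$0\to\Sym^{w-1}\rho\to\Sym^w\rho\to\Sym^w\rb\to0$ show that $\Sym^w\rb$ is
projective unless $w=pn$ or $w=pn+1$. In these cases, multiplication by $N(y)^n$
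is a stable equivalence from $\Z_{(p)}$ or $\rb$ respectively. Finally,
multiplication by $[y]$ is a dimension-shifting isomorphism.
\end{proof}

Let $D_j$ denote the $j$th extended power. Recall from \cite{BMMS} that
$D_jS^{2n-1}=0$ for $1<j<p$, and that $D_pS^{2n-1}$ has homology $\Z/p$ in each of
the degrees $2pn-2+(2p-2)i$, $i\ge0$, and no other homology. The bottom class
defines an operation $\xi$ on the odd homotopy of an $\e\infty$-ring, with
$\xi(ax)=a^p\xi(x)$ for $a$ even. We apply it to the associated graded of
$\T^*E$. Part (2) below is a form of Kudo's transgression theorem.

\begin{lemma}\label{kudo}
Up to factors in $\F_p^\times$, the following hold.
\begin{enumerate}
\item If $y\in E_t$ has trace zero, then $\xi[y]$ is $N(y)$ times a power of $b$.
\item If $x$ has even stem and level $0$, and $dx=x'$, then $d(x^{p-1}x')=\xi(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
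(1) Represent $b^{-1}[y]$ by $S^{t-1}\to Y\to\Sigma^tHE_t$, where $Y$ is the
cofiber of $C_+\otimes S^{t-1}\to S^{t-1}$, so that $\pi_tY=\rb$. Then
$\xi(b^{-1}[y])$ is the image of a universal class in
$H^2(C,\Sym^p\rb)=\F_p$, which we must show is nonzero. The spectrum $D_pY$ has a
filtration with quotients $D_pS^{t-1}$,
$S^{t-1}\otimes D_{p-1}(C_+\otimes S^t)$ and $D_p(C_+\otimes S^t)$. In homology of
degrees at most $pt$, it gives an exact sequence
\[ 0\to\Sym^p\rb\to\Sym^p\rho\to\Sym^{p-1}\rho\to\Z/p\to0. \]
The universal class is the image of a generator of $\Ht^0(C,\Z/p)$ under the two
connecting maps. Both are injective, because $\Sym^{p-1}\rho$ is free and
$H^1(C,\Sym^p\rho)=0$.

(2) Let $x'$ have stem $2n-1$ and level $t$. The differential gives a filtered map
$K^*\to\T^*E$, where $K^j=S^{2n-1}$ for $0<j\le t$ and $K^j=0$ otherwise. The
graded pieces of $D_pK$ are $D_pS^{2n}$, $S^{2pn-1}$ and $D_pS^{2n-1}$, in levels
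$0$, $t$ and $pt$. The colimit of $D_pK$ is zero and $D_pS^{2n}$ is
$2pn$-connective. So the bottom class of the last piece is hit by the generator
of the middle piece, which maps to a nonzero multiple of $x^{p-1}x'$.
\end{proof}

We next describe three rings of the form $\bar R_*$. A point of Lubin--Tate space
is fixed by $g$ when $g$ lifts to the corresponding deformation. By rigidity of
endomorphisms, the lift defines an action of $\Z_p[\zeta]$, where $\zeta$ is a
primitive $p$th root of unity. Passing to $\bar E_*$ also forces $\zeta$ to act
trivially on the Lie algebra, and hence forces $p=0$. So $\bar E_0$ is the
deformation ring, in characteristic $p$, of a formal $\Z_p[\zeta]$-module of
height $m$. Put $\varpi=\zeta-1$. By \cite[\S4]{Drinfeld} and \cite[\S12]{GH},
\begin{equation}\label{fixed}
\begin{gathered}
\bar E_*=k[[w_1,\dots,w_{m-1}]][u^{\pm1}],\qquad |u|=2,\\
[\varpi](x)\equiv w_ix^{p^i} \pmod{w_1,\dots,w_{i-1},x^{p^i+1}}\qquad(1\le i\le m),
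\end{gathered}
\end{equation}
where $w_m$ is a unit.

Let $C$ permute the factors of $\TT=(S^1)^p$, and let $\bar\TT$ be the quotient of
$\TT$ by the diagonal circle. Put $P=E^{B\bar\TT}$ and $P'=E^{B\TT}$. Let
$x\in P'_0$ be a unit $u\in E_2$ times a complex orientation of the first factor,
and put $x_j=g^jx$. Then
\[ P'_*=E_*[[x_0,\dots,x_{p-1}]]=P_*[[x]]. \]
The ring $P'_0$ classifies tuples $(a_0,\dots,a_{p-1})$ of points of the formal
group, and $P_0$ classifies such tuples up to translation. For a suitable choice
of $\zeta$, a tuple is fixed when $a_j=\zeta^ja_0$. It is fixed up to translation
when $a_{j+1}-a_j=\zeta^j(a_1-a_0)$, and here $a_1-a_0$ is arbitrary because
$\sum\zeta^j=0$. If $s$ denotes the coordinate of $a_1-a_0$, we obtain
\begin{equation}\label{fixedtori}
\bar P_*=\bar E_*[[s]],\qquad
\bar P'_*=\bar P_*[[x]]/([\varpi](x)-s)=\bar E_*[[x]].
\end{equation}

The class constructed next is essentially a $\mu_p$-orientation in the sense of
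Hahn, Senger and Wilson \cite{HSW}. The idea of evaluating it on norms of
homology classes also comes from their paper, where it is credited to Hill.

\begin{proposition}\label{orient}
There is a reduced class $\omega\in P_{-2}$ of trace zero such that $[\omega]$ lifts
to $\pi_{-1}\T^{-2}P$ and the image of $\omega$ in $\bar P_*$ is a unit multiple of $s$.
\end{proposition}
\begin{proof}
Let $V=\mathbb C^p$ be the standard representation of $\TT\rtimes C$. Let $L$ be
the completion of $\operatorname{colim}_n(E\otimes S^{nV})^{h\TT}$ at the maximal
ideal of $P_0$, so that $\pi_*L$ is the completion of $P_*((x))$. By the Adams
isomorphism for the diagonal circle, the cofiber of
$P'\to(E\otimes S^{nV})^{h\TT}$ is $(\Sigma^2E\otimes\mathbb P(nV)_+)^{h\bar\TT}$.
Collapsing the projective spaces to a point gives an equivariant $P$-linear map
\[ \Res\colon L/P'\to\Sigma^2P. \]
The class $x^{-1}$ corresponds to a coordinate point of $\mathbb P(V)$, so
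$\Res(x^{-1})$ is a unit.

The elements $x_0-x_j$, $0<j<p$, are nonzero in the residue field $k((x))$ of
$\pi_0L$. So we may form
\[ f=x_0^{p-1}\Big/\prod_{0<j<p}(x_0-x_j)\in\pi_0L, \]
and $\tr f=1$ by Lagrange interpolation. Hence $\T^tL=0$ and
$\T^t(L/P')\simeq\Sigma\T^tP'$ for all $t$. The residue therefore induces a map
$\pi_0\T^0P'\to\pi_{-1}\T^{-2}P$. It takes the Frobenius of $x^n$ to a lift of
$[\Res(fN(x)^n)]$. We take $n=p^m-1$, and define $\omega$ by subtracting from
$\Res(fN(x)^n)$ its restriction to the basepoint.

It remains to compute the coefficient of $s$, which we do over $k[s]/s^2$. By
\eqref{fixedtori}, each $x_0-x_j$ is a unit multiple of $[\varpi](x)-s$, and
$[\varpi](x)$ vanishes to order $p^m$. So $f=f_0+sf_1$, where $f_0$ has a pole of
order $(p-1)n$ and $f_1$ has a pole of order exactly $p^{m+1}-p+1=pn+1$. Also
$N(x)^n=N_0+sN_1$, where $N_0$ vanishes to order exactly $pn$ and $N_1$ to order
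at least $pn-1$. Thus the polar part of $fN(x)^n$ is a nonzero multiple of
$sx^{-1}$, and its residue is a nonzero multiple of $s$.
\end{proof}

We put $t_i=2p^i-2$.

\begin{proposition}\label{db}
There are elements $z_1,\dots,z_m\in E_{-2}$ of trace zero such that $[z_i]$ is a
permanent cycle, $z_i$ is a unit multiple of $w_i$ in
$\bar E_*/(w_1,\dots,w_{i-1})$, and
\[ d(b^{p^{i-1}})=[z_i]\,\phi(u)^{p^{i-1}}. \]
This differential has length $t_i$.
\end{proposition}
\begin{proof}
Let $\omega_n\in E_{-2}$ be the coefficient of $N(x)^n$ in
$\omega\in E_*[[x_0,\dots,x_{p-1}]]$. It has trace zero. The other monomials are
permuted freely, so their contribution to $\omega$ lies in the image of $g-1$.
Therefore $\sum\omega_nx^{pn}$ is a unit multiple of $[\varpi](x)$ in
$\bar E_*[[x]]$. By \eqref{fixed}, $\omega_{p^{i-1}}$ is a unit multiple of $w_i$
modulo $w_1,\dots,w_{i-1}$.

Let $n$ be any power of $p$. Put $e=\tau_{\ge0}E$, and let $Q$ be the quotient of
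$(\CP^n)^p$ by the diagonal. It maps equivariantly to $B\bar\TT$, inducing an
isomorphism on $H_2$. Let $\beta\in e_{2n}(\CP^n)$ take the value $u^n$ on $x^n$ and
vanish on the lower powers of $x$. Its norm
$(S^{2n})^{\otimes C}\to e\otimes(\CP^n)^p_+$ gives a class
$\gamma\in\pi_{2n}\T^{2pn}(e\otimes Q)$. Since $Q$ is a finite free pointed
$C$-complex, $\T^2(e\otimes Q)=(e\otimes Q)^{tC}$ vanishes. So $\gamma$ is the
boundary of a unique $\sigma\in\pi_{2n+1}(\T^2/\T^{2pn})(e\otimes Q)$.

We claim that the term of level $2$ of $\sigma$ is the image of a generator of
$\Ht^{1-2n}(C,H_2Q)=\F_p$. By naturality along $e\to HE_0\leftarrow H\Z$, we may
replace $e$ by $H\Z$. The diagonal identifies the Tate constructions of
$H\Z\otimes\CP^n_+$ and $H\Z\otimes(\CP^n)^p_+$. Under this identification the
norm of $\beta$ becomes a functional $\lambda$ on $\F_p[b^{\pm1}][y]/y^{n+1}$, where
$y$ is the first Chern class. The norm of $y$ restricts on the diagonal to a unit
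multiple of $v=y-b^{p-1}y^p$. So $\lambda(v^j)=0$ for $j<n$, while $\lambda(v^n)\ne0$.
Since $y=\sum_j b^{p^j-1}v^{p^j}$, we get $\lambda(y)\ne0$. The cofiber sequence
defining $Q$ is short exact on homology, so it commutes with Postnikov
truncation. Its connecting map takes $\sigma$ to $\pm\lambda$, which is nonzero in
levels at most $2$. This proves the claim.

Now pair $\sigma$ and $\gamma$ with the lift of $[\omega]$. Up to a nonzero scalar,
this gives
\[ d(cb^n)=[\omega_n]\,\phi(u)^n, \]
where $c\in\Ht^0(C,E_0)$ is the value of $[\omega]$ on a fixed generator of
$\Ht^1(C,H_2B\bar\TT)$. The linear part of $\omega$ is nonzero in the coinvariants
$k\cdot s$ of $H^2(B\bar\TT;k)$, so $c$ is a unit by Tate duality. As $n$ runs
through the powers of $p$, the classes $cb^n$ survive arbitrarily long. So do the
units $b^n$, by the Leibniz rule. Hence $c$ is a permanent cycle. We lift $c$ to
an invariant unit and take $z_i$ to be a scalar multiple of
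$c^{-1}\omega_{p^{i-1}}$.
\end{proof}

Note that $z_m$ is a unit. We put
\[ \epsilon_i=[z_i],\qquad \Delta=\phi(z_m)^{-1},\qquad
\delta_i=\phi(z_i/z_m),\qquad A=\phi(E_0). \]
The stem and level of $\epsilon_i$ are $(-1,-2)$, those of $\Delta$ are $(2,2p)$, and
$\delta_m=1$. The symbol $\doteq$ denotes equality up to a unit of $A$.

\begin{theorem}\label{additive}
With this notation, the following hold.
\begin{enumerate}
\item $E_0$ is the power series ring over $W$ on the elements $g^jz_i/z_m$
\textup{(}$i<m$, $0\le j\le p-2$\textup{)} and $g^jz_m/z_m-1$
\textup{(}$1\le j\le p-2$\textup{)}.
\item $A=k[[\delta_1,\dots,\delta_{m-1}]]$, and
$\Ht^*(C,E_*)=A[\Delta^{\pm1},b^{\pm1}]\otimes\Lambda(\epsilon_1,\dots,\epsilon_m)$.
\item The elements of $A$ and the classes $\Delta,\epsilon_i$ are permanent cycles.
The differentials are generated by
\[ d(b^n)\doteq\Delta^n\epsilon_i,\qquad
d(b^{-n}\Delta^n\epsilon_i)\doteq\delta_i\,b^{-pn}\Delta^{pn-1}
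\qquad(n=p^{i-1},\ 1\le i\le m), \]
of lengths $t_i$ and $(p-1)t_i$. Every permanent cycle is a boundary, and so
lifts to $\pi_*\T^*E$.
\item The groups $\pi_*\T^*E$ are killed by $p$.
\item If $\Gamma\subset\mathbb S_h$ normalizes $C$ and has finite order prime to $p$,
then the $z_i$ can be chosen to be eigenvectors for $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathfrak m\subset E_0$ be the maximal ideal and put
$M=E_{-2}/(p,\mathfrak m^2)$. Since $(g-1)M\subset\mathfrak mM$, the subspace
$(g-1)M$ is an $E_0$-submodule. Hence $M/(g-1)M=\bar E_{-2}/\mathfrak m^2$, which
has the $z_i$ as a basis. So the $z_i$ generate $M$ over $k[C]$. As they have
trace zero, the $h$ elements $g^jz_i$ with $0\le j\le p-2$ span $M$. Since
$\dim M=h$, they form a basis, which gives (1).

Thus $E_*$ is obtained from $W\otimes\Sym(\rb^{\,m})$ by inverting $N(z_m)$ and
completing. This is a flat base change over the invariants, so (2) follows from
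Lemma~\ref{sym}.

The differentials in (3) are given by Proposition~\ref{db} and
Lemma~\ref{kudo}. Suppose that the page just before length $t_i$ is
\[ A/(\delta_1,\dots,\delta_{i-1})[\Delta^{\pm1},b^{\pm p^{i-1}}]
\otimes\Lambda(\epsilon_i,\dots,\epsilon_m). \]
The first differential replaces the generators $b^{\pm n},\epsilon_i$ by
$b^{\pm pn},b^{-n}\epsilon_i$. The second removes $b^{-n}\epsilon_i$ and kills
$\delta_i$. Nothing else can happen before length $t_{i+1}>(p-1)t_i$, because
$b^{pn}$ survives that long by the proof of Proposition~\ref{db}. This gives
the same description for $i+1$, and after the step $i=m$ the page is zero.

For (4), the Frobenius of $z_m$ is a unit in the bigraded ring $\pi_*\T^*E$, and
$p$ times this unit is the Frobenius of $\tr z_m=0$.

For (5), note that $\Gamma$ embeds in $k^\times$ and scales $b$ by elements of
$\F_p^\times$. Choose $u$ to be an eigenvector. The class
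$\epsilon_i\phi(u)^nb^{-n}=d(b^n)/b^n$ is $\Gamma$-invariant modulo shorter
boundaries, and these lie in the ideal $(\epsilon_j,\delta_j:j<i)$. Averaging this
class over $\Gamma$ amounts to projecting $z_i$ to an eigenspace, and so this
projection preserves the properties in Proposition~\ref{db}.
\end{proof}

A \emph{monomial} is a class $\mu=\Delta^jb^l\epsilon_J$, where
$\epsilon_J=\prod_{i\in J}\epsilon_i$. Its \emph{index} is the least element of
$J\cup\{v_p(l)+1\}$. We can restate part (3) as follows.

\begin{corollary}\label{fate}
Let $\mu$ be a monomial of index $i\le m$, and let $f\in A$. If
$f\in(\delta_1,\dots,\delta_{i-1})$, then $f\mu$ is a boundary of length less than
$t_i$. Otherwise:
\begin{enumerate}
\item If $i\notin J$, then $f\mu$ supports a differential of length $t_i$, with
target divisible by $\epsilon_{J\cup\{i\}}$.
\item If $i\in J$ and $l\equiv-p^{i-1}\pmod{p^i}$, then $f\mu$ supports a
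differential of length $(p-1)t_i$, with target divisible by
$\epsilon_{J\setminus\{i\}}$.
\item In the remaining case, $f\mu$ is a boundary of length $t_i$.
\end{enumerate}
Every page is a direct sum of subquotients of the modules $A\mu$, and its
differential takes distinct summands to distinct summands.
\end{corollary}

\section{Obstruction theory}\label{sec:obs}

Put $\gl=\mathfrak{gl}_1E$. We call \eqref{picss}, for the action of $C$ on $E$,
the \emph{multiplicative} spectral sequence, and we write $d^\times$ for its
differentials. If $M$ is $n$-connective, then $\pi_jM^{hC}=\pi_jM^{tC}$ for $j<n$.
In particular, in negative stems and positive levels the multiplicative
$E_2$-term is $\Ht^*(C,E_*)$.

\begin{definition}
A \emph{test ring} is a connective graded $\e2$-ring $R=\bigoplus_{w\ge0}R_w$ with
$C$-action such that $R_0$ is the sphere. We call $w$ the \emph{weight}. Let
$U(R)=\prod_{w>0}\Omega^\infty R_w$ be the grouplike $\e2$-space of elements of
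$\prod_wR_w$ with constant term $1$. We put $\Pi(R)=\pi_1(B^2U(R))^{hC}$.
\end{definition}

An equivariant $\e2$-map $U(R)\to GL_1E$ induces a homomorphism
$\Pi(R)\to\pi_{-1}\gl^{hC}$. The first lemma below produces elements of $\Pi(R)$,
and the second transports differentials.

\begin{lemma}\label{lift}
Suppose that $\pi_{-2}R_w^{tC}=0$ for all $w\ge2$. Then $\Pi(R)$ is complete for the
weight filtration, and its graded pieces are the groups $\pi_{-1}R_w^{tC}$, $w\ge1$.
\end{lemma}
\begin{proof}
The fiber of $U(R_{\le w})\to U(R_{<w})$ is the space of relative units of the
trivial square-zero extension $R_0\oplus R_w$. This is $\Omega^\infty R_w$ with its
additive structure. We obtain an exact sequence
\[ \pi_0U(R_{<w})^{hC}\to\pi_{-1}R_w^{tC}\to\Pi(R_{\le w})\to\Pi(R_{<w})
\to\pi_{-2}R_w^{tC}. \]
As a map of $C$-spaces, $U(R_{\le w})\to U(R_{<w})$ has a section. So the first
arrow is zero, and there is no $\lim^1$ term in the passage to the limit.
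\end{proof}

\begin{lemma}\label{transport}
Let $R\to\bar R$ be a map of test rings whose fiber $I$ is $t'$-connective, with
$t'>0$. An equivariant $\e2$-map $U(R)\to GL_1E$ induces a commutative square
\[ \xymatrix{
\Pi(\bar R)\ar[r]\ar[d] & \prod_{w}H^{t'+2}(C,\pi_{t'}I_w)\ar[d]\\
\pi_{-1}(\tau_{<t'}\gl)^{hC}\ar[r] & H^{t'+2}(C,E_{t'}),
} \]
whose bottom arrow is the Postnikov boundary. The component of weight one of the
top arrow is the boundary map of $I_1\to R_1\to\bar R_1$.
\end{lemma}
\begin{proof}
The map $U(R)\to U(\bar R)$ is an equivalence on $\tau_{<t'}$. So the given map
covers an $\e2$-map $U(\bar R)\to\tau_{<t'}GL_1E$. Apply $B^2$, compare the two
connecting maps on homotopy fixed points, and project each fiber to its bottom
homotopy group. The last statement follows from naturality under truncation to
weights at most one.
\end{proof}

Our test rings will be built from free algebras. For $j<n$, let
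$S^j\langle n\rangle$ be the $j$-fold suspension of the $(n-j)$-skeleton of the
standard complex $\widetilde{EC}$. It is obtained from $S^j$ by attaching one free
cell in each dimension from $j+1$ to $n$. It is $n$-connective, and its group
$\pi_n$ is $\Z_{(p)}$ or $\rb$ according as $n-j$ is even or odd.

A class $x$ of stem $j$ and level $n>j$ is represented by an equivariant map
$\pi_nS^j\langle n\rangle\to E_n$. Any equivariant map from $S^j$ to an $n$-connective
$C$-spectrum extends over $S^j\langle n\rangle$. So if $x$ is a permanent cycle, it is
realized by a map $S^j\langle n\rangle\to\tau_{\ge n}E$. If $dx=x'$, where $x'$ has level
$n'$, we similarly realize $x$ and $x'$ by a map of cofiber sequences
\begin{equation}\label{cells}
\vcenter{\xymatrix{
S^{j-1}\langle n'\rangle\ar[r]\ar[d] & Y\ar[r]\ar[d] & S^j\langle n\rangle\ar[d]\\
\tau_{\ge n'}E\ar[r] & \tau_{\ge n}E\ar[r] & \tau_{[n,n')}E,
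}}
\end{equation}
where $Y$ is the fiber of $S^j\langle n\rangle\to S^j\langle n'+1\rangle$. In both cases we can
prescribe the representative of $x$ by changing the map on the top cell of
$S^j\langle n\rangle$.

Let $F(Y)=\bigoplus F_w(Y)$ be the free $\e2$-ring on $Y$. Suppose that $Y$ is
connected to a finite spectrum $K$ with trivial action by a map with finite free
cofiber. Unordered configuration spaces of the plane are homotopy finite, so
$F_w(Y)$ and $F_w(K)$ agree modulo the thick ideal generated by $C_+$. The Segal
conjecture for $C$ \cite{AGM} says that the Tate construction of a finite
spectrum with trivial action is its $p$-completion. Hence
\begin{equation}\label{segal}
F_w(Y)^{tC}\simeq F_w(K)^\wedge_p,
\end{equation}
and likewise for tensor products of such spectra. Finally, by \cite[Ch.~III]{CLM},
\[ H_*(F(S^{-1});\F_p)=\Lambda(\alpha_0,\alpha_1,\dots)\otimes\F_p[\beta_1,\beta_2,\dots], \]
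where $\alpha_j$ and $\beta_j$ have weight $p^j$ and degrees $-1$ and $-2$. So
$F_w(S^{-1})=0$ unless $w=pn+\varepsilon$ with $\varepsilon\in\{0,1\}$. In that case
\begin{equation}\label{conn}
F_w(S^{-1})\text{ has the single bottom class }\alpha_0^\varepsilon\beta_1^n,
\text{ in degree }-2n-\varepsilon.
\end{equation}
The class $\beta_1$ corresponds to the operation $\xi$.

As a first application, we recover the comparison of \cite{HMS} in the form that
we will use.

\begin{proposition}[Heard--Mathew--Stojanoska]\label{short}
Let $x$ have stem $-1$ and level $t>0$, and suppose $dx=x'$, where $x'$ has level
$t'$. If $t'<pt$, then $d^\times x=x'$. If $t'=pt$, then
$d^\times x=x'+c\,\xi(x)$ for a constant $c\in\F_p$ depending only on $t$.
\end{proposition}
\begin{proof}
Take $Y$ as in \eqref{cells}, and put $R=F(Y)$ and
$\bar R=F(S^{-1}\langle t\rangle)_{<p}$. Since $R_w$ is $wt$-connective, $R=\prod R_w$, and
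we have a map $U(R)\to GL_1E$. By \eqref{segal}, $\bar R_w^{tC}=0$ for $w\ge2$. So
the universal class in weight one lifts uniquely to $\Pi(\bar R)$. Now apply
Lemma~\ref{transport}. Weight one contributes $x'$. The only other group
$\pi_{t'}I_w$ that can be nonzero is $\Sym^p\rb$, for $w=p$ and $t'=pt$. By
Lemmas~\ref{sym} and~\ref{kudo}, it contributes a universal multiple of $\xi(x)$.
\end{proof}

We now remove the restrictions on $t$ and $t'$ for multiples of three odd
classes. Fix $i_1<i_2<i_3\le m$, and put
$\eta=\epsilon_{i_1}\epsilon_{i_2}\epsilon_{i_3}$.

\begin{proposition}\label{exp}
Let $v$ have stem $2$ and level $t+6$, with $t\ge0$, and let
$\tilde v\in E_{t+6}^C$ represent it. There is a class
$\exp(v\eta)\in H^{t+1}(C,\pi_t\gl)$ with the following properties.
\begin{enumerate}
\item If $t>0$, then $\exp(v\eta)=v\eta$. If $t=0$, it is represented by a cocycle
$1+\sum_{w\ge1}\tilde v^wc_w$, where $\tilde vc_1$ represents $v\eta$. The cochain
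$c_w$ does not depend on $\tilde v$, and its values are homogeneous of degree $w$
in the conjugates of each of $z_{i_1},z_{i_2},z_{i_3}$.
\item Suppose $dv=v'$. If $t=0$, suppose also that $vv'=0$. Then
$d^\times\exp(v\eta)=v'\eta$.
\item If $v$ is a permanent cycle, then $\exp(v\eta)$ is a permanent cycle, and it
represents an element of $\pi_{-1}\gl^{hC}$ that is killed by $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ be the cofiber of the transfer $S^{-2}\to C_+\otimes S^{-2}$. It is
$(-2)$-connective with $\pi_{-2}X=\rb$, and the map $X\to S^{-1}$ has free cofiber.
Since $\epsilon_i$ lifts to $\pi_{-1}\T^{-2}E$, the transfer of $z_i$ vanishes in
$\pi_{-2}(\tau_{\ge-2}E)^{hC}$. So $z_i$ extends to an equivariant map $X\to E$. For
a finite $6$-connective $C$-spectrum $Y$, define a test ring by
\[ R(Y)_w=F_w(Y)\otimes F_w(X)^{\otimes3}. \]
A map $Y\to E$, together with $z_{i_1},z_{i_2},z_{i_3}$, gives an equivariant
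$\e2$-map $R(Y)\to E$.

We first extend this map to $\prod_wR(Y)_w$. It factors through the graded
$\e\infty$-ring $R'$ defined in the same way with $D_w$ in place of $F_w$. By the
Thom isomorphism, $H_*R'$ is the diagonal part of the multigraded homology of the
free $\e\infty$-ring on $\Sigma^{-6}Y\oplus(\Sigma^2X)^{\oplus3}$. Each homology group
of this free ring is finitely generated over its noetherian ring $H_0$
\cite[Proposition 7.2.4.31]{HA}. The same then holds for $H_*R'$, and hence for
$\pi_*R'$. So $\prod R'_w$ is the completion of $R'$ at the ideal generated by
$\pi_0R'_1$. This ideal maps into $\mathfrak m$, because $i_1<m$. As $E$ is
complete, $R'\to E$ extends uniquely over the completion. We obtain maps
$U(R(Y))\to GL_1E$, natural in $Y\to E$.

Next, suppose that $Y$ is obtained from a finite $2$-connective spectrum $K$ with
trivial action by attaching free cells. By \eqref{segal} and \eqref{conn},
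$R(Y)_w^{tC}$ vanishes unless $w=pn+\varepsilon$. In that case its homotopy lies in
degrees at least
\begin{equation}\label{estimate}
2w-3(2n+\varepsilon)=2(p-3)n-\varepsilon\ge-1.
\end{equation}
So Lemma~\ref{lift} applies. Once and for all, we choose
$\mathbf e\in\Pi(R(S^2\langle6\rangle))$ lifting the element $1$ of the graded piece
$\Z_p$ of weight one. We also write $\mathbf e$ for its image in
$\Pi(R(S^2\langle t+6\rangle))$. The space $U(R(S^2\langle t+6\rangle))$ is $t$-connective, and
$\tilde v,z_{i_1},z_{i_2},z_{i_3}$ define a map from its group $\pi_t$ to $\pi_t\gl$.
We let $\exp(v\eta)$ be the image of $\mathbf e$. Then (1) holds by construction.

For (2), let $v'$ have level $t'+6$, and take $Y$ as in \eqref{cells}. Apply
Lemma~\ref{transport} to $R(Y)\to R(S^2\langle t+6\rangle)$ and the class $\mathbf e$.
Weight one contributes $v'\eta$. The fiber $I_w$ is $(t'+(w-1)t)$-connective, so
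there is no other contribution if $t>0$. If $t=0$, then
$\pi_{t'}I_w=\rb\otimes(\Sym^w\rb)^{\otimes3}$. Its map to $E_{t'}$ is $\tilde v^{w-1}$
times the product of the maps given by $v'$ and the three $z_i$. By dimension
shifting along the first factor $\rb$, the total contribution of the weights
$w\ge2$ is divisible by $vv'=0$.

For (3), realize $v$ by a map $S^2\langle t+6\rangle\to\tau_{\ge t+6}E$. The image of
$\mathbf e$ in $\pi_{-1}\gl^{hC}$ is then represented by $\exp(v\eta)$. Form $Y$ from
$S^2\langle6\rangle$ by attaching a fixed $3$-cell to $S^2$ with degree $p$, and then
attaching finitely many free cells of dimension at most $6$ to make the result
$6$-connective. By Theorem~\ref{additive}(4), the restriction of our map to
$S^2\langle6\rangle$ extends over $Y$. It therefore suffices to show that $\Pi(R(Y))$ has
exponent $p$. Here $K=S^2/p$. If $p\ge5$, then \eqref{estimate} gives
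$\Pi(R(Y))=\Z/p$.

If $p=3$, there is a graded piece in each weight $w=3n+1$. It is killed by $3$ and
generated by the product of the bottom classes. For the particular choice
$v=\Delta$, this generator maps to
\[ \pm\Delta^w\eta\,\bigl(\xi(\epsilon_{i_1})\xi(\epsilon_{i_2})\xi(\epsilon_{i_3})\bigr)^n
\in H^1(C,E_0), \]
which is nonzero by Lemma~\ref{kudo} and Theorem~\ref{additive}. So each graded
piece injects into $H^1(C,\pi_0R(Y)_w)$. As in the proof of Lemma~\ref{lift}, the
latter group injects into $H^1(C,\pi_0U(R(Y)_{\le w}))$. Hence $\Pi(R(Y))$ injects
into $H^1(C,\pi_0U(R(Y)))$, which is killed by $|C|=3$.
\end{proof}

\section{Specialization to Picard groups}\label{sec:pic}

We now prove Theorem~\ref{main} by determining stem $-1$ of the multiplicative
spectral sequence. A monomial $\mu=\Delta^jb^l\epsilon_J$ of stem $-1$ has $r=|J|$
odd, and its level is
\begin{equation}\label{level}
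t=(p-2)r-p-2pl.
\end{equation}
We only consider $t\ge0$. Let $i$ be the index of $\mu$.

Call $\mu$ \emph{decomposable} if $r\ge5$, or if $r=3$ and either $i\notin J$ or
$l=0$. We then write $\mu=\mu_0\eta$, where $\eta$ is the product of the last three
factors of $\epsilon_J$. By Corollary~\ref{fate}, for each $f\in A$ the classes
$f\mu_0$ and $f\mu$ are either both permanent cycles, or they support differentials
of the same length. Every monomial of level $0$ is decomposable. Indeed $p\mid r$
in that case, so either $r\ge5$ or $\mu_0=\Delta$. If $r\ge5$, then $f\mu_0$ and its
differential have a common exterior factor, so their product is zero. Thus
Proposition~\ref{exp} applies to $v=f\mu_0$ for every decomposable $\mu$.

If $\mu$ is not decomposable, then \eqref{level} forces $l<0$. As $p^{i-1}$ divides
$l$, we get
\begin{equation}\label{range}
t\ge t_i,\quad\text{with equality only if $r=1$ and $l=-p^{i-1}$.}
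\end{equation}
These monomials are therefore within the range of Proposition~\ref{short}.

We begin with level $0$. Write $E_0=\prod_{q\ge0}E_0(q)$, where $q$ is the degree in
the variables $g^jz_i/z_m$ with $i<m$. This grading is preserved by $C$, and
\[ E_0^\times=E_0(0)^\times\times\Theta,\qquad\Theta=1+\prod_{q>0}E_0(q). \]
Choose a homogeneous representative of each $\mu_0$. Represent each $f\in A$ by a
power series in the $N(z_i/z_m)$ with Teichm\"uller coefficients. With these
choices, define
\[ \Exp\colon H^1(C,E_0)\to H^1(C,\Theta),\qquad
\Exp\Bigl(\sum_\mu f_\mu\mu\Bigr)=\prod_\mu\exp(f_\mu\mu). \]
The product is finite. We do not assert that $\Exp$ is a homomorphism. In positive
levels we let $\Exp$ be the identity.

\begin{lemma}\label{zero}
The map $\Exp$ is continuous and surjective. For the filtration by degree, the
graded pieces of $H^1(C,\Theta)$ are the groups $H^1(C,E_0(q))$, and $\Exp(x)$ has the
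same leading term as $x$. The group $H^1(C,E_0(0)^\times)$ has order $p$ and is
generated by the class of $\Sigma^2E$.
\end{lemma}
\begin{proof}
Every monomial of stem $-1$ and level $0$ has positive degree. By
Proposition~\ref{exp}(1), adding to $x$ a class $x'$ of degree $q$ changes the
cocycle $\Exp(x)$ by a representative of $x'$, modulo higher degrees. This gives
continuity, the statement on leading terms, and surjectivity by successive
approximation. An invariant element of a truncation of $\Theta$ lifts to an
invariant element of $\Theta$, by adding zero terms. So the connecting maps from
$H^0$ vanish, and the graded pieces are as stated.

The last assertion is the calculation of \cite{HMS} at height $p-1$. We include a
proof because our residue field is larger. Let $S$ be the completion of
$W\otimes\Sym\rb$, with generator $z=z_m$, at the ideal generated by $p$ and the
elements $v_j=g^jz-1$. Its associated graded ring is $k[v_0,\dots,v_{p-1}]$, and
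$\bar S=k[[v]]$. If $a\in S$ has norm $1$, then its image in $k[[v]]$ is a $p$th root
of unity, so it is $1$. The leading form of $a-1$ thus has trace zero and vanishes
when all $v_j$ are set equal. Such a form lies in the image of $g-1$. By
successive approximation, $a=g(a')/a'$ for a unit $a'$.

Now suppose $a\in E_0(0)$, and project $a'$ to
$S/(N(z)-1)=\bigoplus_{j=0}^{p-1}E_0(0)z^j$. Each component $a'_j$ satisfies
$ga'_j=aa'_j$, and one of them is a unit. So $a$ is cohomologous to a power of
$gz/z$, the class of $\Sigma^{\pm2}E$. This class is nonzero, because $\Ht^0(C,E_2)$
contains no unit by Theorem~\ref{additive}.
\end{proof}

\begin{lemma}\label{boundaries}
In stem $-1$ and level $t>0$, the multiplicative boundaries are the additive
boundaries of length at most $t$.
\end{lemma}
\begin{proof}
The latter form the image of the boundary map
$\partial\colon\pi_0(\tau_{[0,t)}E)^{hC}\to H^{t+1}(C,E_t)$. The space $GL_1$ is a
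union of components of $\Omega^\infty$. On the fiber of a Postnikov stage over a unit
$a$, the additive and multiplicative torsor structures differ by multiplication
by the image $a_0\in E_0^C$ of $a$. So the multiplicative boundaries are the classes
$a_0^{-1}\partial a$, for $a$ a unit.

The units with $a_0=1$ give exactly the additive boundaries of length less than
$t$. Modulo these, we must compare the values of $da_0$ and $a_0^{-1}da_0$ on the
subring of $\Ht^0(C,E_0)$ that survives to length $t$. This subring is spanned by
terms $f\mu$. By induction on $|J|$, its units are generated by $A^\times$ and the
elements $1+f\mu$ with $\mu\ne1$ that it contains. Such a $\mu$ has at least $2p$
exterior factors, so $\mu\,d(f\mu)=0$ by Corollary~\ref{fate}. Hence
$(1+f\mu)^{-1}d(1+f\mu)=d(f\mu)$, and the two images agree.
\end{proof}

Let $Z_t$ be the group of additive permanent cycles in stem $-1$ and level $t$. For
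$1\le i\le m$ and $n=p^{i-1}$, put
$\kappa_i=\epsilon_i\phi(u)^nb^{-n}=d(b^n)/b^n$. It has stem $-1$ and level $t_i$.

\begin{proposition}\label{cycles}
The multiplicative permanent cycles in stem $-1$ are
$\langle\Sigma^2E\rangle\times\Exp(Z_0)$ in level $0$, $\F_p\kappa_i\oplus Z_{t_i}$ in level
$t_i$ \textup{(}$1\le i\le m$\textup{)}, and $Z_t$ in every other level. Up to sign,
$\kappa_i$ represents $\Sigma^{2p^i}E$. Every element of $\Exp(Z_t)$ represents an
element of $\pi_{-1}\gl^{hC}$ that is killed by $p$.
\end{proposition}
\begin{proof}
Let $f\mu\in Z_t$. If $\mu$ is decomposable, then Proposition~\ref{exp}(3) applies.
Otherwise $f\mu$ is a boundary of length at most $t_i\le t$, by
Corollary~\ref{fate} and \eqref{range}. It is then a multiplicative boundary by
Lemma~\ref{boundaries}. This proves the last assertion.

Next let $n=p^{i-1}$. The invariant unit $N(u)^n\in E_{2p^i}$ is a scalar multiple
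of $\phi(u)^nb^{(p-1)n}$, so $d(N(u)^n)=-\kappa_iN(u)^n$. This unit therefore
trivializes the $GL_1E$-torsor of generators of $\Sigma^{-2p^i}E$ equivariantly in
levels below $t_i$, and the obstruction in level $t_i$ is $-\kappa_i$. So $\kappa_i$
is a multiplicative permanent cycle which represents $\Sigma^{\pm2p^i}E$.

It remains to show that there are no other permanent cycles. Let
$x=\sum f_\mu\mu$ have stem $-1$ and level $t\ge0$. Call a term $f_\mu\mu$
\emph{active} if it does not lie in $Z_t$, or in $\F_p\kappa_i\oplus Z_t$ when $t=t_i$.
An active term supports an additive differential. By Propositions~\ref{exp}(2)
and~\ref{short}, together with \eqref{range}, its image under $\Exp$ has a
multiplicative differential with the same length and target. The only exception
is a term $f\kappa_i$. For this term, Lemma~\ref{kudo} and
Proposition~\ref{short} give
\begin{equation}\label{AS}
d^\times(f\kappa_i)=d\bigl((f+c_if^p)\kappa_i\bigr),\qquad c_i\in\F_p.
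\end{equation}
If $x$ has an active term, let $\ell(x)$ be the least length of the differentials on
its active terms. We prove the following by induction on $\ell$.
\begin{itemize}
\item[(a)] If $\ell(x)=\ell$, then $\Exp(x)$ supports a nonzero multiplicative
differential of length $\ell$.
\item[(b)] Every multiplicative boundary in stem $-2$ of length at most $\ell$ is an
additive boundary of length at most $\ell$.
\end{itemize}

Assume both statements for all shorter lengths. If $\ell=(p-1)t_i$, set $f=1$ in
\eqref{AS}. Since $\kappa_i$ is a permanent cycle, $(1+c_i)\,d\kappa_i$ is a shorter
multiplicative boundary, hence a shorter additive boundary. So $c_i=-1$. In the
domain $A/(\delta_1,\dots,\delta_{i-1})$, the equation $f=f^p$ has only the solutions
$f\in\F_p$. So \eqref{AS} is nonzero on the additive page whenever $f\kappa_i$ is
active.

Now let $\ell(x)=\ell$. Then $\Exp(x)$ survives to length $\ell$, and its differential is
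a sum of additive boundaries of length $\ell$. On the additive page these are
nonzero and lie in distinct summands. So the sum is not a shorter additive
boundary, and hence not a shorter multiplicative one. This proves (a). By (a)
and Lemma~\ref{zero}, any class supporting a differential of length $\ell$ is, up to
a power of $\Sigma^2E$, of the form $\Exp(x)$ with $\ell(x)=\ell$. This proves (b), and
the proposition follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The kernel of $\mathbb S_h\to k^\times$ is a pro-$p$-group. So $G=C\rtimes\Gamma$, where
$C$ has order $p$ and $\Gamma$ embeds in $k^\times$. Choose the $z_i$ as in
Theorem~\ref{additive}(5). Then $G$ preserves the grading of $E_0$.

The additive differentials have bounded length. So the tower of rings
$\pi_0(\tau_{[0,t)}E)^{hC}$ satisfies the Mittag-Leffler condition, and so does the
tower of their unit groups $\pi_0(\tau_{<t}\gl)^{hC}$. Thus there are no $\lim^1$ terms
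in stem $-1$. Let $B_t\subset Z_t$ be the group of boundaries of length at most $t$.
It equals $Z_t$ for large $t$. As $E$ is even,
\[ \pi_{-1}E^{hC}=\pi_{-1}(\tau_{\ge0}E)^{hC}=\pi_{-1}\T^0E. \]
This group is killed by $p$, and it has a finite filtration with quotients $Z_0$ and
$Z_t/B_t$, $t>0$.

By Proposition~\ref{cycles} and Lemma~\ref{boundaries}, $\pi_{-1}\gl^{hC}$ is
generated by $\Sigma^2E$ and elements killed by $p$. The class $\kappa_m$ is not a
boundary, so $\Sigma^{2p^m}E$ is nontrivial. The unit $N(u)^{p^m}$ is a permanent
cycle, so $\Sigma^{2p^{m+1}}E$ is trivial. Thus $\Sigma^2E$ has order $p^{m+1}$, which is
also the exponent of the group. The quotient
$M=\pi_{-1}\gl^{hC}/\langle\Sigma^2E\rangle$ is killed by $p$. It has a finite filtration with
quotients $\Exp(Z_0)$ and $Z_t/B_t$, $t>0$.

The subgroup $Z_0$ is closed and homogeneous for the degree. By Lemma~\ref{zero},
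$\Exp(Z_0)$ is compact, hence complete for the degree filtration, and it has the
same associated graded as $Z_0$. All the identifications of graded pieces are
$\Gamma$-equivariant, and taking $\Gamma$-invariants is exact. Therefore
\[ M^\Gamma\cong(\pi_{-1}E^{hC})^\Gamma=\pi_{-1}E^{hG} \]
as $\F_p$-vector spaces. A cyclic subgroup whose order is the exponent of an
abelian group is a direct summand. So the $p$-primary part of $\pi_{-1}\gl^{hG}$ is
\[ (\pi_{-1}\gl^{hC})^\Gamma\cong\Z/p^{m+1}\oplus\pi_{-1}E^{hG}. \]

The spectrum $\gl$ is the product of $Hk^\times$ and a $p$-local spectrum. So the part
prime to $p$ is $H^1(G,k^\times)=\mathrm{Hom}(\Gamma,k^\times)$. This is cyclic of order
$|\Gamma|$ and generated by the class of $\Sigma^2E$. Finally, $\Pic(E)=\Z/2$ is generated
by $\Sigma E$ \cite{BakerRichter}. This proves the formula for $\Pic(E^{hG})$. The group
$\pi_{-1}E^{hC}$ is evaluated in Section~\ref{sec:size} below.
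\end{proof}

\section{Applications and extensions}

\subsection{The second summand}\label{sec:size}

The groups $Z_t/B_t$ can be read off from Corollary~\ref{fate} and \eqref{level}. By
\eqref{range}, only decomposable monomials contribute. There are none if $m\le2$, so
$\pi_{-1}E^{hC}=0$ in that case.

If $m\ge3$, then $A\cdot\Delta\epsilon_1\epsilon_2\epsilon_3$ consists of permanent cycles
of level $2p-6$. Every differential has length at least $2p-2$, so
$B_{2p-6}=0$. Thus the $\F_p$-vector space $\pi_{-1}E^{hC}$ has the cardinality of the
continuum, and it is isomorphic to $\prod_{\mathbb N}\Z/p$. This completes the proof of
Theorem~\ref{main}.

\begin{example}
For $m=3$, the only decomposable monomial is $\Delta\epsilon_1\epsilon_2\epsilon_3$. Hence
\[ \Pic(E^{hC_p})\cong\Z/2p^4\oplus k[[\delta_1,\delta_2]]. \]
For $p=3$, the power series are detected in the algebraic Picard group
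$H^1(C,E_0^\times)$. For $p\ge5$, they are detected in $H^{2p-5}(C,E_{2p-6})$, so they are
exotic: they give uncountably many invertible modules whose base change to $E$ has
homotopy groups equivariantly isomorphic to $E_*$.
\end{example}

\subsection{Other finite subgroups}

Let $G\subset\mathbb S_h$ be any finite subgroup of order divisible by $p$. Its Sylow
$p$-subgroup is normal and cyclic \cite{Hewett}, so it has a normal subgroup $C$ of
order $p$. The group $G$ acts on $A$, and $\phi\colon\bar E_0\to A$ is an equivariant
ring isomorphism. Let $\mu_{p-1}\subset\Z_p^\times$ be the central roots of unity.

\begin{lemma}\label{kernel}
If $m\ge2$, the kernel of the action of $G$ on $A$ is $C\times(G\cap\mu_{p-1})$.
\end{lemma}
\begin{proof}
This subgroup clearly acts trivially. Conversely, an element $\gamma$ of the kernel
lifts to an automorphism, of the same order, of the formal group over $\bar E_0$.
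The generic fiber has height $p-1$ by \eqref{fixed}, so $\gamma$ cannot have order
$p^2$. It remains to treat the case where $\gamma$ has order prime to $p$. Let $\gamma$ act
on the Lie algebra by $\alpha\in k^\times$, and write $\gamma\zeta\gamma^{-1}=\zeta^c$.
Comparing leading terms in \eqref{fixed} for $i=1,2$ gives
$\alpha^{1-p}=c=\alpha^{1-p^2}$. So $c=c^2$ in $\F_p^\times$. Hence $c=1$ and
$\alpha\in\F_p^\times$, which gives $\gamma\in\mu_{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The monomial $\mu=\Delta b^{(p-3)/2}\epsilon_1\cdots\epsilon_p$ has stem $-1$ and level $0$,
and $A\mu\subset Z_0$ by Corollary~\ref{fate}. So each $\exp(f\mu)$ lifts to
$\pi_{-1}\gl^{hC}$. Transferring to $\pi_{-1}\gl^{hG}$ and restricting back gives the
operator $\mathrm{Tr}=\sum_{\gamma\in G/C}\gamma$. It suffices to show that
$\mathrm{Tr}\exp(f\mu)\in H^1(C,E_0^\times)$ takes uncountably many values.

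Let $\nabla\colon E_*\to\Omega_*$ be the universal continuous $W$-linear derivation. By
Theorem~\ref{additive}(1), $\Omega_*\cong E_*\otimes\rb^{\,m}$. So $\Ht^*(C,\Omega_*)$ is free
over $\Ht^*(C,E_*)$ on the classes $\nabla\epsilon_i$. The derivative of a norm is a
trace, so $\nabla$ kills $A$ and $\Delta$, as well as $b$. It follows that $\nabla\mu$ is a
nonzero element of the finite free $A$-module $M=H^1(C,\Omega_0)$.

Consider the $G$-equivariant homomorphism $\nabla\log\colon H^1(C,E_0^\times)\to M$. By
Proposition~\ref{exp}(1), $\exp(f\mu)$ is obtained by substituting a representative
of $f$ into a cocycle with values in power series. Since $\nabla f=0$, the chain rule
gives
\[ \nabla\log\exp(f\mu)=\sum_{w\ge1}f^w\theta_w,\qquad\theta_1=\nabla\mu, \]
with $\theta_w\in M$ independent of $f$. The kernel in Lemma~\ref{kernel} acts trivially
on $M$, and $C$ has index prime to $p$ in it. By the linear independence of distinct
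automorphisms of $A$, there is an $f_0\in A$ with $\mathrm{Tr}(f_0\theta_1)\ne0$. For a
nonunit $a\in A^G$, we have
\[ \nabla\log\mathrm{Tr}\exp(af_0\mu)=\sum_{w\ge1}a^w\,\mathrm{Tr}(f_0^w\theta_w). \]
The linear coefficient is nonzero and $M$ is free. So this function of $a$ is
injective on the invariants in a sufficiently high power of the maximal ideal of
$A$. There are uncountably many of these, since $A^G$ contains the power series ring
on $\prod_{\gamma\in G}\gamma\delta_1$.
\end{proof}

For example, at $p=3$ and height $6$, the Picard group of $E^{hC_9}$ is uncountable.

\end{document}
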